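# Convergence of the short-distance expansion for a one-dimensional repulsive Bose gas at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the short-distance expansions of the pair correlation function and of the one-body density matrix of the Lieb-Liniger gas converge to these functions at every distance. The result holds in the thermodynamic limit, for any repulsive interaction strength and any positive temperature. Both correlations are entire functions of $|x|$ of order at most five, and each Taylor coefficient is a finite expression in thermal Bethe-Ansatz quantities. The proof rests on a norm inequality, obtained by freezing some rapidities into integrable impurities. We evaluate the one-body density matrix up to $|x|^5$ and the pair correlation function up to $|x|^3$. These terms give the subleading tails of the momentum distribution and of the static structure factor.

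## I. Introduction

The one-dimensional Bose gas with contact repulsion [1,2] is a standard reference system for strongly correlated matter. Its thermodynamics is known exactly from the thermal Bethe Ansatz (TBA) [3]. Its correlations at a finite distance are much harder to obtain.

De Rosi, Rota, Astrakharchik and Boronat [4] computed the pair correlation function, the static structure factor and the one-body density matrix (OBDM) with Path Integral Monte Carlo. The TBA enters their comparison through $g_2(0)$, $S(0)$ and the expansion of the OBDM up to $|x|^3$, first derived at zero temperature in Ref. [5]. The $x^4$ coefficient in the ground state was derived in Ref. [6], which left the fifth order and the $1/k^6$ momentum tail for future work. Local many-body correlations are known at any temperature [7-9].

At arbitrary distance, impenetrable bosons are described by Fredholm determinants [10,11]. At finite coupling, one has strong-coupling expansions [12], numerical summation or sampling of form factors [13,14], and infinite series of multiple integrals [15-17]. The convergence of series of the last kind is a recognized difficulty [18]. Convergence arguments for short-distance expansions exist in nonrelativistic conformal theories [19], but the interaction breaks scale invariance here.

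In this work we prove that the expansion used in Ref. [4], continued to all orders, **has infinite radius of convergence and sums to the exact thermal correlation function**. The same holds for the pair correlation function. To our knowledge, not even a nonzero radius of convergence had been established at finite coupling.

Section II contains the model and the main statement. In Sec. III we adapt the determinant method of Refs. [8,20] to fields with derivatives. Section IV proves the central estimate. It is applied to the three observables of Ref. [4] in Secs. V-VII. Sections VIII and IX contain experimental remarks and conclusions.

## II. Model

We set $\hbar=2m=k_B=1$ and consider $N$ bosons on a ring of length $L$,

$$H=-\sum_i\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c=\gamma n>0 ,\tag{1}$$

in the canonical ensemble at temperature $T>0$ and density $n=N/L$. The correlations are

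$$g_1(x)=\langle\psi^\dagger(x)\psi(0)\rangle,\qquad n^2g_2(x)=\langle\psi^\dagger(0)\psi^\dagger(x)\psi(x)\psi(0)\rangle .$$

The symbols $C$ and $\delta$ denote positive constants which depend only on $c,n,T$ and may change from line to line.

Let $K(\lambda)=2c/(\lambda^2+c^2)$. The TBA filling is $\vartheta=(1+e^{\varepsilon/T})^{-1}$, where

$$\varepsilon(\lambda)=\lambda^2-\mu-T\int\frac{d\lambda'}{2\pi}K(\lambda-\lambda')\ln\left(1+e^{-\varepsilon(\lambda')/T}\right).\tag{2}$$

The dressed powers, defined by iteration, and their moments are

$$h_\nu(\lambda)=\lambda^\nu+\int\frac{d\lambda'}{2\pi}K(\lambda-\lambda')\vartheta(\lambda')h_\nu(\lambda'),\qquad \omega_{\nu\nu'}=\int\frac{d\lambda}{2\pi}\,\vartheta\,\lambda^\nu h_{\nu'} .\tag{3}$$

The rapidity density is $\rho=\vartheta h_0/2\pi$. The density, the energy density and the pressure are $n=\omega_{00}$, $\omega_{02}$ and $P=2\omega_{11}$. We also write $O_a=\langle\psi^{\dagger a}\psi^a\rangle$.

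We take two standard facts as given. The Bethe states form an orthogonal basis [21]. In the Gibbs state, $\rho_L=L^{-1}\sum_j\delta_{\lambda_j}$ converges weakly, in probability, to $\rho$. The latter is the Yang-Yang theory [3], in the large-deviation form of Ref. [22], combined with the equivalence of ensembles.

**Main result.** *For all $c,n,T>0$, the functions $g_1$ and $g_2$ converge as $L\to\infty$, with all their derivatives, uniformly on bounded intervals of $x>0$. For every real $x$, their limits satisfy*

$$g_1(x)=\sum_{l\ge0}a^{(1)}_l|x|^l,\qquad n^2g_2(x)=\sum_{l\ge0}a^{(2)}_l|x|^l,\qquad |a_l^{(i)}|\le C^{\,l+1}\,l^{-l/5}.\tag{4}$$

*Each coefficient is a finite sum of integrals of $\vartheta$ and the $h_\nu$, generated by Eqs. (11)-(14) and (22).*

In particular, truncation at any order $l\ge(2C|x|)^5$ leaves an error of at most $C2^{-l}$.

## III. Local fields from the thermal Bethe Ansatz

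### A. Bethe vectors

Write $p_j=i\lambda_j$ and $f(p,q)=1+c/(q-p)$. A set used as an argument of $f$, or of the function $r$ below, implies a product over its elements. For $R=\{p_1,\dots,p_N\}$, the vector $|R\rangle$ is the function

$$\chi_R(y)=\sum_{\sigma\in S_N}\prod_{i<j}f(p_{\sigma i},p_{\sigma j})\;e^{\sum_ip_{\sigma i}y_i}\tag{5}$$

on $0<y_1<\dots<y_N<L$. Scalar products are integrals over this sector. The poles in Eq. (5) cancel, so $\chi_R(y)$ is entire in $p$ and $y$.

We also need rings in which the segment $[0,L]$ is followed by impurities. An impurity of imaginary rapidity $\zeta$ is a site of the lattice Bose gas [23,24], carrying the unitary $su(1,1)$ representation of lowest weight one. In an orthonormal basis $|m\rangle$, its transmission amplitude and Bethe vectors are

$$r_\zeta(p)=\frac{f(\zeta,p)}{f(p,\zeta)},\qquad |p_1,\dots,p_m\rangle=\frac{\sqrt{m!\,(m+1)!\,c^m}}{\prod_i(c+\zeta-p_i)}\,|m\rangle .$$

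The segment has amplitude $e^{pL}$. Consecutive parts are joined by the two-site formula [24],

$$|R\rangle=\sum_{R=A\sqcup B}f(A,B)\,r_1(B)\,|A\rangle_1\otimes|B\rangle_2,\qquad r=r_1r_2 .\tag{6}$$

The Bethe equations read $r(p_j)=\prod_{k\ne j}f(p_j,p_k)/f(p_k,p_j)$. Define

$$\theta(\lambda)=L\lambda+\sum_i2\arctan\frac{\lambda-\lambda_i}{c},\qquad G_{jk}=\theta'(\lambda_j)\delta_{jk}-K(\lambda_j-\lambda_k),$$

where the sum includes both atoms and impurities, while $j,k$ label atoms.

The following Gaudin-Korepin and Slavnov formulas hold for an arbitrary amplitude $r$ [24-26]. If $R$ solves the Bethe equations and $Z=\{z_1,\dots,z_N\}$ is arbitrary, then

$$\langle R|R\rangle=F(R)\det G,\qquad F(R)=\prod_{j<k}\left[1+\frac{c^2}{(\lambda_j-\lambda_k)^2}\right],\tag{7}$$

$$\langle R|Z\rangle=\frac{\prod_{j,k}(p_j-z_k+c)}{\prod_{j<k}(p_j-p_k)(z_k-z_j)}\det_{j,k}\left[t(p_j-z_k)-r(z_k)\,t(z_k-p_j)\prod_i\frac{p_i-z_k-c}{p_i-z_k+c}\right],\tag{8}$$

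with $t(u)=1/[u(u+c)]$. For $z_k\to p_k$, the $k$-th column tends to that of $G/c$.

A *word* is a sequence $\alpha=(\alpha_1,\dots,\alpha_a)$ of nonnegative integers. We set $|\alpha|=\sum\alpha_i$ and $\alpha!=\prod\alpha_i!$, and call $w=a+|\alpha|$ its weight. The operator $W_\alpha$ applies $\partial^\alpha$ to the $a$ leftmost coordinates and then sets them to $0^+$. By Eq. (6),

$$W_\alpha|R\rangle=\sum_{A\subset R,\ |A|=a}\partial^\alpha\chi_A(0)\,f(A,R\setminus A)\,|R\setminus A\rangle .\tag{9}$$

For a normalized state $\Psi$ and two words of equal length $a$, let

$$\Gamma(\alpha,\beta)=\langle W_\alpha\Psi|W_\beta\Psi\rangle,\qquad d=a+|\alpha|+|\beta| .$$

### B. A finite formula for $\Gamma$

Let $R$ solve the Bethe equations, let $B=R\setminus A$, and take $Z=(z_1,\dots,z_a)$ with $\mathrm{Re}\,z_i<0$. The overlap $\langle R|Z\cup B\rangle$ is a polynomial in the $e^{z_iL}$ with coefficients rational in $Z$. Denote its constant term by $\langle R|Z\cup B\rangle_0$. Let Res stand for minus the coefficient of $1/z$ at infinity, taken successively in $z_1,\dots,z_a$. We evaluate in two ways

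$$\Lambda(\alpha,\beta)=\sum_{|A|=a}\frac{\partial^\beta\chi_A(0)f(A,B)}{\langle R|R\rangle}\,\mathrm{Res}\,\frac{(-z)^\alpha\,\langle R|Z\cup B\rangle_0}{f(Z,B)\prod_{i<j}f(z_i,z_j)} .\tag{10}$$

*First evaluation.* Divide Eq. (8) by Eq. (7). The columns belonging to $B$ are those of $G/c$, so only an $a\times a$ determinant remains. Labelling the elements of $A$ by $1,\dots,a$, we obtain

$$\begin{aligned}\Lambda(\alpha,\beta)={}&\sum_{|A|=a}\partial^\beta\chi_A(0)\prod_{i<j}\frac{p_j-p_i}{(\lambda_i-\lambda_j)^2+c^2}\\&\times\mathrm{Res}\;(-z)^\alpha\frac{\prod_{i,j}(p_i-z_j+c)}{\prod_{i<j}(z_j-z_i+c)}\det_{i,j}\Big[\sum_{k=1}^N(G^{-1})_{ik}\,t(p_k-z_j)\Big].\end{aligned}\tag{11}$$

*Second evaluation.* Expand $|Z\cup B\rangle$ into plane waves. A term with some $z_i$ on an impurity contains $e^{z_iL}$ and is dropped. In any other term, suppose the last atom carrying a $z$ is at position $a+s$.

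After the division in Eq. (10), there remains a factor $(q-z_i-c)/(q-z_i+c)$ for each rapidity $q$ to the left of $z_i$ which belongs to $B$ or is a $z_j$ with $j>i$. Integration over the atoms beyond position $a+s$ gives an exponential polynomial $\mathcal H(y_1,\dots,y_{a+s})$, multiplied by the plane waves of $Z$.

The remaining integrals may be extended to infinity, since this only changes terms containing some $e^{z_iL}$. They give

$$\prod_{i=1}^{a+s}(-Z_i-D_i)^{-1}\,\mathcal H(0).$$

Here $Z_i$ is the sum of the $z$'s at positions $\ge i$, and $D_i=\sum_{j\ge i}\partial_{y_j}$.

We expand at large $z$. A derivative of $\mathcal H$ either acts on a coordinate or moves the lower limit of the inner integral. In the second case it brings one more atom to the origin in both bra and ket. The result is therefore a finite sum of terms $c^j\langle W_{\alpha'}R|W_\kappa B\rangle$, with $\alpha'$ longer than $\kappa$ by $a$ letters. Homogeneity requires

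$$|\alpha'|+|\kappa|+\mathrm{length}(\kappa)+j=|\alpha| .$$

The terms with empty $\kappa$ have $s=0$, and are evaluated as in the completeness argument of Ref. [27]:

- For the ordering $z_1,\dots,z_a$, the residues set $z_i=-\partial_{y_i}$ and give $\langle W_\alpha R|B\rangle$.
- For another ordering, let $k$ be the first position occupied by some $z_j$ with $j\ne k$. Every denominator containing $z_j$ also contains a variable of smaller label. After the residues in $z_1,\dots,z_{j-1}$, the expression is a polynomial in $z_j$, so its residue vanishes.

Writing $\beta\kappa$ for concatenation, we have shown that

$$\Gamma(\alpha,\beta)=\Lambda(\alpha,\beta)-\sum_{\alpha',\ \kappa\neq\emptyset}b(\alpha;\alpha',\kappa)\,\Gamma(\alpha',\beta\kappa),\tag{12}$$

where the coefficients $b$ produced by the expansion depend only on $c$. In each term $|\alpha'|<|\alpha|$, and $d$ does not increase. The recursion thus stops after at most $d$ steps and gives

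$$\Gamma(\alpha,\beta)=\sum_{m\le d}\ \sum_{\nu\in\mathbb N^m}\ \sum_{j_1,\dots,j_m}\mathcal R_\nu(\lambda_{j_1},\dots,\lambda_{j_m})\det_{i,k}\big[(G^{-1}\lambda^{\nu_k})_{j_i}\big].\tag{13}$$

Each $\mathcal R_\nu$ is a polynomial divided by $\prod_{i<k}[(\lambda_i-\lambda_k)^2+c^2]$. It does not depend on $N$, $L$ or the impurities.

We need only a crude bound on these polynomials. By homogeneity, their degrees and the indices $\nu_k$ are at most $d^2$. Their coefficients have total absolute sum at most $e^{Cd^4}$, for the following reason. Treat the $p$'s and $D$'s as variables of unit modulus, and take $|z_i|=(4+c)3^{a-i}$. There are $O(d^2)$ linear factors, every denominator has modulus at least one, and every numerator is at most $C^d$. The polynomial $\partial^\beta\chi_A(0)$ is bounded likewise on $|p_i|=i$. The number of orderings, monomials and terms produced by derivatives is at most $e^{Cd^2}$. Cauchy's inequality therefore bounds each step by $e^{Cd^3}$.

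In the Gibbs state, as shown in Appendix A, Eq. (13) converges to

$$\Gamma_T(\alpha,\beta)=\sum_{m\le d}\sum_\nu\int\prod_{i=1}^m\frac{\vartheta(\lambda_i)\,d\lambda_i}{2\pi}\;\mathcal R_\nu(\lambda)\det_{i,k}\big[h_{\nu_k}(\lambda_i)\big].\tag{14}$$

For words without derivatives, this is Pozsgay's formula for $O_a$ [8].

## IV. Frozen-rapidity technique

Absolute values in Eq. (14) give a bound far too large for convergence. We now prove that every word of weight $w$ satisfies

$$\Gamma_T(\alpha,\alpha)^{1/2}\le \alpha!\;C^{w}\,w^{-w/5}.\tag{15}$$

We construct a finite auxiliary state which reproduces $\Gamma_T$ with exponential accuracy. In that state, positivity of the norm replaces the cancellations hidden in Eq. (14).

### A. The auxiliary state

Let $R$ now be the ground-state rapidities of $M^2$ atoms on a ring of integer length $M\ge2$. The symbols $\theta$ and $G$ refer to this ring. The matrix $G$ is positive definite, being $M$ times the identity plus a graph Laplacian.

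For $Q\subset R$, replace each rapidity of $R\setminus Q$ by an impurity with the same rapidity. Denote Bethe vectors on the resulting ring by $|\cdot\rangle_Q$. An impurity scatters exactly like the atom it replaces. Hence $Q$ solves the new Bethe equations, and its Gaudin matrix is the principal submatrix $G_Q$.

For $A\subset Q$, the set $Q\setminus A$ need not solve these equations. It becomes a solution if we append the elements of $A$ as further impurities. By Eq. (6), $|Q\setminus A\rangle_Q$ is the component of that larger Bethe vector in which the appended impurities are empty. Equation (7) then gives the key inequality

$$\big\|\,|Q\setminus A\rangle_Q\big\|^2\le F(Q\setminus A)\,\det G_{Q\setminus A}.\tag{16}$$

Set $\xi_j=\theta'(\lambda_j)e^{\varepsilon(\lambda_j)/T}$ and $\tilde G=G+\mathrm{diag}(\xi_j)$. Define

$$\Psi_M=\bigoplus_{Q\subset R}\left[\frac{\prod_{j\notin Q}\xi_j}{F(Q)\det\tilde G}\right]^{1/2}|Q\rangle_Q .$$

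For any matrix $E$, expansion in the diagonal entries gives

$$\det(\tilde G+E)=\sum_Q\det(G+E)_Q\prod_{j\notin Q}\xi_j .$$

At $E=0$, this shows that $\|\Psi_M\|=1$. Comparing coefficients of the minors of $E$ shows that the average over $Q$ of a minor of $G_Q^{-1}$, extended by zero, is the same minor of $\tilde G^{-1}$. Equation (13) is linear in these minors. Therefore the expectation $\Gamma_M$ in $\Psi_M$ is Eq. (13) with $G$ replaced by $\tilde G$.

### B. Bound in the auxiliary state

By Eq. (9), $W_\alpha\Psi_M=\sum_{|A|=a}\partial^\alpha\chi_A(0)\,v_A$, with vectors $v_A$ independent of $\alpha$. We use Eq. (16) and $F(Q)=F(A)F(Q\setminus A)|f(A,Q\setminus A)|^2$. Summation over $Q\supset A$ yields

$$\|v_A\|^2\le\frac{\det\tilde G_{R\setminus A}}{F(A)\det\tilde G}=\frac{\det(\tilde G^{-1})_A}{F(A)}\le\frac{C^a}{F(A)}\,e^{-\sum_A\lambda^2/T}.\tag{17}$$

The last step follows from $\tilde G\ge\mathrm{diag}(\xi_j)$ and $\varepsilon\ge\lambda^2-C$.

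*Repulsion of rapidities.* For any $a$ distinct real rapidities,

$$F(A)^{-1/2}\,e^{-\sum_A\lambda^2/4T}\le C^a\,e^{-\delta a^{5/3}}.\tag{18}$$

If at least half of them exceed $a^{1/3}$ in modulus, the Gaussian suffices. Otherwise, at least $a/2$ of them lie in at most $Ca^{1/3}$ intervals of length $c$. By the Cauchy-Schwarz inequality, at least $\delta a^{5/3}-a$ pairs then share an interval. Each such pair contributes a factor of at least two to $F(A)$.

*Growth of the Bethe function.* For real rapidities and complex coordinates with $|y_i|\le Y$,

$$|\chi_A(y)|\le a!\,\exp\Big(Y\sum_A|\lambda|+2a^{3/2}\sqrt{cY}\Big).\tag{19}$$

Indeed, for complex $p$, Eq. (5) gives

$$\ln\frac{|\chi_A(y)|}{a!}\le\sum_{i<j}\frac{c}{|p_i-p_j|}+Y\sum_i|p_i| .$$

The left side is subharmonic in each $p_i$. Its value at $p=i\lambda$ is thus at most its average over discs of radius $b$ centred at the $i\lambda_j$. The average of $1/|p-q|$ over such a disc is at most $2/b$, for any $q$. This gives the bound $ca^2/b+Yab+Y\sum|\lambda|$, and $b=\sqrt{ca/Y}$ proves Eq. (19).

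There are at most $M^{2a}/a!$ sets $A$, and $Y|\lambda|-\lambda^2/4T\le TY^2$. Cauchy's inequality for $\partial^\alpha\chi_A(0)$ and Eqs. (17)-(19) therefore give

$$\|W_\alpha\Psi_M\|\le\frac{\alpha!}{Y^{w}}\exp\Big[a\ln(CM^2Y)+aTY^2+2a^{3/2}\sqrt{cY}-\delta a^{5/3}\Big].$$

Choose $M=2w^5$ and $Y=w^{1/5}$. By Young's inequality, each of the first three terms in the exponent is at most $\frac{\delta}{3}a^{5/3}+Cw$. Thus $\Gamma_M$ obeys Eq. (15).

### C. Comparison with the thermal state

By Eq. (2), $\varepsilon-\lambda^2$ is analytic and bounded for $|\mathrm{Im}\,\lambda|\le c/2$. The function $1+e^{\varepsilon/T}$ has no real zeros, and none in this strip at large $|\mathrm{Re}\,\lambda|$. So $\vartheta$ is analytic, with Gaussian decay, in some strip $|\mathrm{Im}\,\lambda|\le\eta\le c/2$. There $h_\nu$ is analytic too, and $|h_\nu-\lambda^\nu|\le C^{\nu+1}\nu!$ by Eq. (3) and the iteration bound of Appendix A.

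Let $\phi$ be analytic in this strip, with $|\phi|\le e^{-(\mathrm{Re}\,\lambda)^2/2T}$. We claim that

$$\Big|\sum_{j\in R}\frac{\phi(\lambda_j)}{\theta'(\lambda_j)}-\int\frac{d\lambda}{2\pi}\,\phi\Big|\le Ce^{-\delta M}.\tag{20}$$

The argument is the usual one for the trapezoidal rule [28]. Put $\Theta=(-1)^{M^2-1}e^{i\theta}$. The sum over all solutions of $\Theta=1$ equals $(2\pi)^{-1}\oint\phi\,d\lambda/(\Theta-1)$, taken around the strip. On its upper and lower edges, $|\Theta|^{\pm1}\le e^{-\eta M}$. This proves Eq. (20) for the sum over all solutions.

The solutions outside $R$ have $|\lambda|>q$, where $q$ is the largest ground-state rapidity. There are at most $CM^2$ of them per unit length. The Bethe equation for $q$ gives

$$Mq=\sum_{\lambda_k\ne q}2\arctan\frac{c}{q-\lambda_k}\ge2(M^2-1)\arctan\frac{c}{2q}.$$

Hence $q^2\ge\delta M$, and these solutions contribute at most $Ce^{-\delta M}$. This proves Eq. (20).

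Now $\tilde G_{jk}=\delta_{jk}\,\theta'(\lambda_j)/\vartheta(\lambda_j)-K(\lambda_j-\lambda_k)$. By Eqs. (3) and (20), the vector $\vartheta h_\nu/\theta'$ solves $\tilde Gu=\lambda^\nu$ up to an error $C^{\nu+1}\nu!\,e^{-\delta M}$ in each component. Since $|(\tilde G^{-1})_{jk}|\le(\xi_j\xi_k)^{-1/2}$,

$$\Big|(\tilde G^{-1}\lambda^\nu)_j-\frac{\vartheta h_\nu}{\theta'}(\lambda_j)\Big|\le C^{\nu+1}\nu!\;e^{-\delta M}e^{-\lambda_j^2/2T}.$$

Insert this in Eq. (13) and apply Eq. (20) to one variable at a time, keeping the others real. Each denominator in $\mathcal R_\nu$ has modulus at least $c^2/4$ in the strip. With the coefficient bound of Sec. III, we obtain

$$|\Gamma_M(\alpha,\beta)-\Gamma_T(\alpha,\beta)|\le e^{Cd^4}M^{Cd}\,e^{-\delta M}.\tag{21}$$

For $\beta=\alpha$ we have $d\le2w$. With $M=2w^5$, the right side is at most $Cw^{-w}$. This completes the proof of Eq. (15).

## V. Pair correlation function

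Small Taylor coefficients do not by themselves identify a function with its series. We must also control the derivatives at $x>0$. Fix $X\ge1$, take $L>X$, and let $\|\cdot\|_1$ be the norm of $L^1(0,X)$.

Define the thermal average

$$J_m[\alpha|\beta](x)=\Big\langle\int dy\,dy'\ \overline{\partial^\alpha\Psi(0,y,x,\dots,x,y')}\;\partial^\beta\Psi(0,y,x,\dots,x,y')\Big\rangle .$$

Here $0<y_1<\dots<y_m<x$, the ordered coordinates $y'$ lie in $(x,L)$, and the derivatives act on the cluster at $x$. Then $n^2g_2=\sum_mJ_m$, where $J_m\equiv J_m[0|0]$.

Differentiation acts on the cluster and on the two adjacent limits of integration:

$$\partial_xJ_m[\alpha|\beta]=\sum_iJ_m[\alpha+e_i|\beta]+\sum_iJ_m[\alpha|\beta+e_i]+J_{m-1}[0\alpha|0\beta]-J_m[\alpha0|\beta0].\tag{22}$$

Here $e_i$ raises the $i$-th letter by one, and $J_{-1}=0$. At the origin,

$$J_m[\alpha|\beta](0^+)=\delta_{m0}\,\Gamma(0\alpha,0\beta).$$

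These relations generate every Taylor coefficient. They also show that $J_m$ vanishes to order at least $m$.

*Derivatives at finite distance.* Translate the cluster to the origin. The atom previously at $0$ becomes its $(m+1)$-th neighbour on the left, and integration over $x$ becomes integration over the position of that atom. Thus $\|J_m[\alpha|\alpha]\|_1\le\Gamma(\alpha,\alpha)$, and

$$\|J_m[\alpha|\beta]\|_1\le\sqrt{\Gamma(\alpha,\alpha)\,\Gamma(\beta,\beta)}.\tag{23}$$

A term of $\partial_x^lJ_m$ is specified by its final words $\alpha,\beta$ and by the numbers $j_1,j_2$ of left and right extensions. It arises from at most $l!/(j_1!\,j_2!\,\alpha!\,\beta!)$ sequences of operations. There are at most $C^{l+1}$ specifications, and the two weights add up to a number between $l$ and $2l+2$. Equations (15) and (23) then give, uniformly in $m$,

$$\limsup_{L\to\infty}\|\partial_x^lJ_m\|_1\le C^{\,l+1}\,l!\;l^{-l/5}.\tag{24}$$

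The same bound holds in the supremum norm, because $\|u\|_\infty\le\|u\|_1+\|u'\|_1$. By the Arzelà-Ascoli theorem, each $J_m$ has subsequences converging with all derivatives. By Eq. (24), every such limit equals its Taylor series. The coefficients are fixed by Eq. (14), so the limit is unique.

*Sum over $m$.* Let $\ell_m$ be the distance from a given atom to its $m$-th neighbour on the right. Then $\|J_m\|_1=n\,\mathrm{Prob}(\ell_{m+1}\le X)$. Since $J_1(0)=0$ and $J_1'$ is bounded uniformly in $L$, we have $\mathrm{Prob}(\ell_2\le s)\le Cs^2$.

If $\ell_{2j}\le X$, at least half of the $j$ consecutive double gaps are at most $2X/j$. Each double gap has the distribution of $\ell_2$. Markov's inequality gives

$$\mathrm{Prob}(\ell_{2j}\le X)\le2\,\mathrm{Prob}(\ell_2\le2X/j)\le CX^2/j^2.\tag{25}$$

We combine this with the interpolation inequality

$$\|u^{(l)}\|_1\le C_{l,X}\left(\|u\|_1+\|u\|_1^{3/4}\|u^{(4l)}\|_1^{1/4}\right).$$

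For fixed $l$ and $X$, Eqs. (23) and (25) imply $\|\partial_x^lJ_m\|_1=O(m^{-3/2})$ uniformly in $L$. The sum over $m$ therefore commutes with the thermodynamic limit, together with all derivatives.

At order $l$, only $m\le l$ contributes, and each contribution is at most $C^{l+1}l^{-l/5}$. The double series converges absolutely. Since $X$ is arbitrary and $g_2$ is even, the main result is proved for $g_2$.

The first terms, derived in Appendix B, are

$$n^2g_2(x)=O_2+cO_2|x|+\frac{c^2O_2-nP+cO_3}{2}\,x^2+\frac{cV+5c^2O_3}{6}\,|x|^3+\dots\tag{26}$$

where $V=c^2O_2-2nP$. The local correlations have the known values [7,8]

$$O_2=\frac2c(\omega_{02}-\omega_{11}),\qquad O_3=\frac{\omega_{04}-4\omega_{13}+3\omega_{22}}{c^2}+\frac{V}{2c}.$$

## VI. Static structure factor

Let $\varphi$ be a smooth even window of compact support, equal to one near the origin. It may be arbitrarily wide. The structure factor at the corresponding momentum resolution is

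$$S_\varphi(k)=1+n\int dx\,\varphi(x)\,[g_2(x)-1]\cos kx .$$

By Eq. (4), this integral can be computed term by term, and the resulting series converges uniformly in $k$.

Repeated integration by parts also gives a complete large-$k$ expansion. Its coefficients are fixed by the odd derivatives of $g_2$ at $0^+$ and do not depend on $\varphi$:

$$S_\varphi(k)=1-\frac{2cO_2}{nk^2}+\frac{2\,(c^3O_2-2cnP+5c^2O_3)}{nk^4}+O(k^{-6}).\tag{27}$$

The $k^{-2}$ term is the known contact tail [29]. The next term involves the pressure and the three-body correlation.

As a check, take the weak-coupling ground-state values $O_2=n^2$, $O_3=n^3$ and $P=cn^2$. Equation (27) becomes $1-2cn/k^2+6c^2n^2/k^4$. This is the expansion of the Bogoliubov result $(1+4cn/k^2)^{-1/2}$.

## VII. One-body density matrix

For the OBDM, omit the coordinate $0$ from the bra in the definition of $J_m$. Then $g_1=\sum_mJ_m[0|\emptyset]$. Equation (22) is unchanged, and the value at the origin is $\delta_{m0}\Gamma(\alpha,0\beta)$.

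The squared norm of the bra is at most $\Gamma(\alpha,\alpha)$ for each $x$. That of the ket, integrated over $x$, is at most $\Gamma(\beta,\beta)$, or $nX$ if $\beta$ is empty. Thus Eqs. (23) and (24) hold up to a factor depending on $X$ but not on $l$ or $m$, with $\Gamma(\emptyset,\emptyset)=1$.

Moreover, both bra and ket in $J_m[0|\emptyset]$ require $m$ neighbours within distance $x$ on one side. The Cauchy-Schwarz inequality gives $|J_m[0|\emptyset]|\le n\,\mathrm{Prob}(\ell_m\le X)$, so Eq. (25) applies. The argument of Sec. V now proves the main result for $g_1$, which is real and even by parity. Taking $X=1$ fixes the constant in Eq. (4).

With $\Delta=\omega_{04}-\omega_{13}$, Appendix B gives

$$g_1(x)=n-\frac{\omega_{02}-cO_2}{2}x^2+\frac{c^2O_2}{12}|x|^3+\frac{\omega_{04}-4\Delta+2c^2O_3}{24}x^4+\frac{B_5}{120}|x|^5+\dots\tag{28}$$

$$B_5=5c^3O_3-\frac{10}{3}c\Delta-\frac{c^2V}{6}.\tag{29}$$

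The terms up to $|x|^3$ are those of Refs. [4,5], and the $x^4$ term extends the relation of Ref. [6] to finite temperature. All coefficients are finite, even though the moments of the momentum distribution diverge from the third order on.

For the windowed momentum distribution, integration by parts gives

$$\int dx\,\varphi(x)g_1(x)e^{-ikx}=\frac{c^2O_2}{k^4}-\frac{2B_5}{k^6}+O(k^{-8}).\tag{30}$$

The algebra behind Eq. (29) does not use the thermal form of $\vartheta$, so it can be tested on the ground state:

- For $c\to\infty$, one has $c^3O_3\to0$, $c\Delta\to2\pi^4n^6/5$ and $c^2V\to-32\pi^4n^6/15$. Hence $B_5/120\to-11\pi^4n^6/1350$, the known Tonks-Girardeau value [6].
- At weak coupling, $\Delta=c^2n^3$ and $B_5=2c^3n^3$. Equation (30) gives $c^2n^2/k^4-4c^3n^3/k^6$, as in Bogoliubov theory.

## VIII. Experimental considerations

Equation (27) relates quantities which can be measured separately. Photoassociation gives $O_2$ [30], three-body losses give $O_3$ [31], and Bragg spectroscopy probes the density response [32]. Together with the pressure, they allow a test of the subleading tail without adjustable parameters.

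Equation (30) quantifies the bias in a contact extracted from a fit to $1/k^4$. The leading relative correction is $-2B_5/(c^2O_2k^2)$, and it can be computed from the TBA at any temperature and coupling.

## IX. Conclusions

The short-distance expansions of $g_1$ and $g_2$ converge at all distances, for every repulsive coupling and every positive temperature. The correlation functions sampled numerically in Ref. [4] are therefore given by power series with TBA coefficients. The mechanism is that the repulsion between $a$ rapidities, of strength $a^{5/3}$, exceeds the growth $a^{3/2}$ of the Bethe function at complex coordinates.

The constants and the order five have not been optimized, and we do not claim that the series is numerically efficient at large distances. The proof uses $T>0$ through the analyticity of $\vartheta$. Removing the window in Eqs. (27) and (30) requires large-distance estimates which are not addressed here.

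## Appendix A: Thermal averages

We first show that every moment of $\rho_L$ has a thermal mean bounded uniformly in $L$.

Label a Bethe state by the distinct numbers $k_j=\theta(\lambda_j)/L$, which lie on a lattice of spacing $2\pi/L$. They satisfy $|k_j-\lambda_j|\le\pi n$. Let $\mathsf w=\mathrm{diag}[1/\theta'(\lambda_j)]$. The matrix $\mathsf wK$ has row sums at most $q_0=2n/(2n+c)<1$, so

$$G^{-1}=\sum_{s\ge0}(\mathsf wK)^s\,\mathsf w .$$

Since $G$ is symmetric with row sums $L$, the matrix $LG^{-1}$ is doubly stochastic.

The Bethe equations have a unique smooth solution for arbitrary real $k_j$ [3]. The energy obeys $\partial E/\partial k_j=2U_j$, where $U=LG^{-1}\lambda$. From $GU=L\lambda$ and $\sum|U_i|\le\sum|\lambda_i|$,

$$\Big|\frac{\theta'(\lambda_j)}{L}U_j-\lambda_j\Big|\le\frac{2}{cL}\sum_i|\lambda_i|,\qquad 1\le\frac{\theta'}{L}\le1+\frac{2n}{c}.$$

Consider the states with $\sum k_j^2\le e_0L$, for a fixed large $e_0$. In such a state, moving an occupied value $k$, with $|k|>2\pi n$, to a vacant site in $[-2\pi n,2\pi n]$ lowers the energy by at least $\delta k^2-C$. There are at least $N$ such vacancies. For fixed $k$, each final state is reached in at most $N$ ways. The total probability of these states with $k$ occupied is therefore at most $Ce^{-\delta k^2}$.

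The other states contribute exponentially little to any moment, because $\sum k_j^2\le2E+CL$ and $\langle e^{E/2T}\rangle\le e^{CL}$. All moments thus have bounded means. By Jensen's inequality, so do all their powers.

Finally, $\theta'(\lambda_j)(G^{-1}\lambda^\nu)_j$ is the iterative solution of Eq. (3) with $\vartheta\,d\lambda/2\pi$ replaced by $\rho_L/(1+K*\rho_L)$. This measure converges in probability to $\rho/h_0=\vartheta/2\pi$. For $s\ge1$, the $s$-th term of the iteration is bounded by $(2/c)\,q_0^{s-1}\int|\lambda|^\nu d\rho_L$. Hence Eq. (13) converges in probability to Eq. (14). It is bounded by a polynomial in the moments, so its thermal mean converges as well.

## Appendix B: The lowest coefficients

By Eq. (9), a word acts only through the symmetric polynomial $\partial^\alpha\chi_A(0)/a!$. We label words by these polynomials and write $\langle\cdot|\cdot\rangle_a$ for $\Gamma_T$.

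For two atoms, put $u=p_1+p_2$ and $v=p_2-p_1$. Equation (5) reduces a monomial by the rule $v^{2j+1}\to cv^{2j}$. Thus

$$(01)=\frac{u+c}{2},\qquad(02)=\frac{u^2+2cu+v^2}{4},\qquad(03)=\frac{u^3+3cu^2+3uv^2+cv^2}{8}.$$

Reversing a two-letter word changes the sign of $c$.

For three atoms, put $s=p_1+p_2+p_3$. The contact condition gives $p_i\to s/3+(i-2)c$. Prepending or appending a zero therefore turns $u$ into $2s/3+c$ or $2s/3-c$. Using also reflection symmetry, the difference between these two operations is $8cs/3$ on $u^2$ and zero on $v^2$.

Let $\mathcal D$ be the operation in Eq. (22), summed over $m$. For a single cluster, its result has zero mean by translation invariance. This gives

$$\mathrm{Re}\langle u|1\rangle_2=\mathrm{Re}\langle s|1\rangle_3=\mathrm{Re}\langle u^2|u\rangle_2=\mathrm{Re}\langle u^3|1\rangle_2=0,$$

$$\langle u^2|1\rangle_2+\langle u|u\rangle_2=-2cO_3,\qquad\langle uv^2|1\rangle_2+\langle v^2|u\rangle_2=0 .$$

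For $\alpha=(00)$, the sum in Eq. (12) is empty. With $U=h_1/h_0$, Eq. (11) gives, for any symmetric polynomial $\Phi$,

$$\langle1|\Phi\rangle_2=2\int d\lambda_1d\lambda_2\,\rho(\lambda_1)\rho(\lambda_2)\,\Phi\,\frac{(\lambda_1-\lambda_2)[U(\lambda_1)-U(\lambda_2)]}{(\lambda_1-\lambda_2)^2+c^2}.$$

Equation (3) implies $\int d\lambda'K(\lambda-\lambda')\rho(\lambda')[U(\lambda)-U(\lambda')]=\lambda-U(\lambda)$. Taking $\Phi=c^2-v^2$ and $\Phi=3u^2+v^2$, and writing $\mathcal Y=\langle1|u^2\rangle_2$, we find

$$\langle1|v^2\rangle_2=V,\qquad3\mathcal Y+V=-8\Delta/c .$$

Below, a subscript counts the atoms of the bra cluster. For $g_2$, starting from $[1|1]_1$,

$$\begin{aligned}\mathcal D&:\ [p|1]_1+[1|p]_1,\\ \mathcal D^2&:\ [p^2|1]_1+2[p|p]_1+[1|p^2]_1+2c[1|1]_2,\\ \mathcal D^3&:\ [p^3|1]_1+3[p^2|p]_1+4c[u|1]_2+(\text{bra}\leftrightarrow\text{ket}).\end{aligned}$$

Prepend a zero on both sides and use the identities above. The first three derivatives of $n^2g_2$ at $0^+$ are

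$$cO_2,\qquad\tfrac12(V+c^2O_2)+cO_3,\qquad cV+5c^2O_3 .$$

This is Eq. (26).

For $g_1$, starting from $[1|\emptyset]_1$,

$$\begin{aligned}\mathcal D&:\ [p|\emptyset]_1,\\ \mathcal D^2&:\ [p^2|\emptyset]_1+c[1|1]_2,\\ \mathcal D^3&:\ [p^3|\emptyset]_1+2c[u|1]_2+c[1|p]_2,\\ \mathcal D^4&:\ [p^4|\emptyset]_1+\tfrac c4[11u^2+v^2|1]_2+3c[u|p]_2+c[1|p^2]_2+5c^2[1|1]_3,\\ \mathcal D^5&:\ [p^5|\emptyset]_1+\tfrac c4[13u^3+3uv^2|1]_2+\tfrac c4[23u^2+v^2|p]_2+4c[u|p^2]_2\\&\quad+c[1|p^3]_2+\tfrac{43}{3}c^2[s|1]_3+9c^2[1|u]_3 .\end{aligned}$$

Now prepend a zero to the ket only, and use $\langle p^l|1\rangle_1=\int(-i\lambda)^l\rho\,d\lambda$. The first three derivatives are $0$, $cO_2-\omega_{02}$ and $c^2O_2/2$. At fifth order the terms containing $\langle uv^2|1\rangle_2$ cancel, and

$$g_1^{(4)}(0^+)=\omega_{04}+\frac c2(3\mathcal Y+V)+2c^2O_3,\qquad g_1^{(5)}(0^+)=\frac{c^2}{4}(5\mathcal Y+V)+5c^3O_3 .$$

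Eliminating $\mathcal Y$ gives Eqs. (28) and (29).
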